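\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sos}{\ensuremath{\mathsf{SOS}}}
\newcommand{\SA}{\ensuremath{\mathsf{SA}}}
\newcommand{\res}{\ensuremath{\mathsf{Res}}}
\newcommand{\qsos}{\ensuremath{\mathsf{Q}\text{-}\mathsf{SOS}}}
\newcommand{\Peb}{\mathsf{Peb}}
\newcommand{\SoD}{\mathsf{SoD}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\psE}{\tilde{\mathbb{E}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\renewcommand{\phi}{\varphi}

\title{Sum-of-Squares Needs Exponential Coefficients\\ to Simulate Resolution}
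\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We exhibit Horn 3-CNF formulas in $n$ variables, refutable by unit propagation, for which every Sum-of-Squares refutation of degree at most $n^{1/7}$ has a coefficient of magnitude at least $2^{n^{1/6}}$. This answers a question of G\"o\"os, Hollender, Jain, Maystre, Pires, Robere and Tao, who proved a bound of this kind for Sherali-Adams. We also obtain a tight trade-off between degree and coefficient size for the Sink-of-DAG principle, and an exponential separation of Resolution from unary Sum-of-Squares. The proof resembles an averaging argument for semi-algebraic QBF proof systems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Resolution (\res) and Sum-of-Squares (\sos) certify unsatisfiability in very different ways. The former derives one clause after another and underlies SAT solving. The latter gives a single polynomial identity, which can be searched for by semidefinite programming (see \cite{FKP19}). By the usual measures \sos\ is much the stronger of the two. Already its linear fragment Sherali-Adams (\SA) simulates Resolution, both in degree and in number of monomials \cite{DMR09,ALN16}, and \sos\ simulates Polynomial Calculus over the reals as well \cite{Ber18}. These simulations, however, use coefficients that can grow exponentially with the depth of the simulated proof.

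G\"o\"os, Hollender, Jain, Maystre, Pires, Robere and Tao \cite{GHJ24} showed that for \SA\ this growth is unavoidable. They gave formulas with constant-width Resolution refutations whose \SA\ refutations of degree $n^{o(1)}$ need coefficients of magnitude $\exp(n^{\Omega(1)})$, and deduced the black-box separation $\mathsf{PLS}\not\subseteq\mathsf{PPADS}$. They asked whether \sos\ also needs huge coefficients to simulate Resolution in low degree. Large coefficients were known to be necessary in \sos\ for certain systems of polynomial equations \cite{OD17,RW17,Hak21}. Those examples rest on repeated squaring and are not encodings of CNFs, so they do not bear on Resolution.

In this work we answer the question affirmatively, and we show that \sos\ needs exponential coefficients even to simulate \emph{unit propagation}. For explicit pebbling formulas in $n$ variables, every refutation of degree at most $n^{1/7}$ has a coefficient of magnitude at least $2^{n^{1/6}}$. For each constant degree we get the optimal bound $2^{\Omega(n)}$ (Corollary~\ref{cor:horn}).

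For the Sink-of-DAG principle on a grid with $\ell$ rows and $N$ columns, we prove that refutations reading $d$ nodes per monomial need coefficients of total magnitude
\[
\bigl(N/(13d^2)\bigr)^{\lfloor \ell/(d+1)\rfloor}
\]
whenever $N\ge 26d^2$. For a wide range of parameters this is tight up to a constant factor in the exponent (Corollary~\ref{cor:tight}). When the degree is unrestricted, we show that \sos\ with unary coefficients needs exponential size on formulas with linear-size Resolution refutations (Theorem~\ref{thm:unary}, Figure~\ref{fig:sim}). The construction also extends the Horn-SAT integrality gap of Guruswami and Zhou \cite{GZ12} from the basic semidefinite relaxation to every constant degree of \sos\ (Corollary~\ref{cor:gap}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[sys/.style={draw,rounded corners,fill=black!8},>=stealth,thick]
\node[sys] (sos) at (0,3.4) {\sos};
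\node[sys] (sa) at (-2.6,2) {\SA};
\node[sys] (usos) at (2.6,2) {unary \sos};
\node[sys] (res) at (-2.6,0) {\res};
\node[sys] (usa) at (2.6,0) {unary \SA};
\draw[->] (sos)--(sa);
\draw[->] (sos)--(usos);
\draw[->] (sa)--(res);
\draw[->] (usos)--(usa);
\draw[->,dashed] (usos)--node[above,sloped]{\footnotesize Thm.~\ref{thm:unary}}(res);
\draw[->,dashed] (usa)--node[below]{\footnotesize\cite{GHJ24}}(res);
\end{tikzpicture}
\caption{A solid arrow leads from a system to one that it p-simulates. A dashed arrow marks a simulation that fails.}
\label{fig:sim}
\end{figure}

The proof has an analogue for quantified Boolean formulas (QBF). Beyersdorff, Bonacina, Kasche, Mahajan and Spachmann \cite{BBK25} extend \sos\ to QBFs by admitting a summand $q_u(1-2u)$ for each universal variable $u$. They analyse such identities by averaging over a random play of the universal player, which removes these summands. For $\forall u_1\cdots\forall u_m.\bigvee_i u_i$, a random play falsifies the clause with probability $2^{-m}$, so the multiplier of the clause must reach $2^m$ \cite[Proposition~3.5]{BBK25}.

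Our argument has a similar form, on a formula without universal variables. Each $u_i$ corresponds to a block through which a path of false variables has to pass. If $u_i=0$, the block is filled according to a probability distribution and the path continues. If $u_i=1$, it is filled according to a signed measure under which, as far as low-degree polynomials can tell, the path ends without falsifying any clause. For fixed values of the $u_i$ a square may now receive a negative value. Our main step shows that its average over the $u_i$ is still non-negative. In effect, every low-degree \sos\ refutation of our formula becomes a refutation of the QBF above (Remark~\ref{rem:qbf}).

The layout of the blocks is due to \cite{GHJ24}: hide the path among a varying number of parallel paths, exploit the approximate degree of OR, and merge all paths before the next block. Their analysis follows the individual non-negative terms of an \SA\ proof from block to block, and a square has no such terms. We use an exact identity for second moments instead (Lemma~\ref{lem:moments}). Our signed measure combines symmetrisation \cite{MP87} with extrapolation from square numbers, as in \v{S}palek's dual polynomial for OR \cite{Spa08}. Evaluating a symmetric distribution at an impossible parameter value goes back to \cite{Gri01}. Functionals that are merely very small on the axioms are used for coefficient lower bounds in \cite{RW17,Hak21,RPR23}.

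\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the proof systems and the formulas. Section~\ref{sec:pseudo} constructs the pseudo-expectation, and Section~\ref{sec:lower} derives the lower bounds from it. Section~\ref{sec:sim} gives matching upper bounds and the separation from unary \sos. Section~\ref{sec:concl} lists some questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Semi-algebraic proof systems.}
We use real polynomials in Boolean variables $x$ and their twins $\overline x$. We write $f\equiv g$ if $f$ and $g$ agree on all $0/1$ assignments with $\overline x=1-x$. For a clause $C$, let $\M(C)$ be the product of $\overline x$ over its positive literals $x$ and of $x$ over its negative literals $\neg x$. Thus $\M(C)=1$ exactly when $C$ is false. An \emph{\sos\ refutation} of a CNF $\phi$ is an identity
\begin{equation}
\label{eq:sos}
\sum_{C\in\phi}q_C\,\M(C)+\sum_{s\in S}s^2+1\equiv 0 .
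\end{equation}
Its \emph{degree} is the maximum of all $\deg(q_C\M(C))$ and $2\deg(s)$. Its \emph{monomial size} is the total number of monomials in the $q_C$ and the $s\in S$. Its \emph{weight} is $\sum_C\|q_C\|_1$, where $\|q\|_1$ is the sum of the absolute values of the coefficients of $q$.

In \SA\ the sum of squares is replaced by a non-negative combination of monomials. Every monomial is equivalent to its square, so an \SA\ refutation gives an \sos\ refutation with the same weight and at most twice the degree.

In \emph{unary} \sos\ all coefficients are integers, the constant $1$ may be any positive integer, and the \emph{size} is $\sum_C\|q_C\|_1+\sum_s\|s\|_1$. Dividing by the constant gives a refutation \eqref{eq:sos} whose weight and monomial size are both at most this size.

A \emph{\qsos\ refutation} of a QBF \cite{BBK25} may contain in addition one summand $q_u(1-2u)$ for each universal variable $u$, where $q_u$ mentions only variables quantified before $u$.

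\begin{rem}[On the measures]
Weight ignores the coefficients inside the squares, and none of our measures charges for the axioms $x^2-x$ and $x+\overline x-1$. Our lower bounds therefore also hold under conventions that count these.
\end{rem}

\paragraph{Pointer maps.}
Fix $\ell,N\ge2$. The \emph{nodes} are a root $r$, which forms row $0$, and the pairs $(i,b)\in[\ell]\times[N]$, where $(i,b)$ lies in row $i$. For a node $v$ in row $i<\ell$ put $v[b]=(i+1,b)$.

A \emph{pointer map} $\sigma$ assigns a value in $\{0,1,\dots,N\}$ to each node, and $v$ is \emph{active} if $\sigma(v)\neq0$. The map is \emph{closed} if $r$ is active and $v[\sigma(v)]$ is active for every active $v$ outside row $\ell$. Every closed map has an active node in row $\ell$. For $b\in[N]$ let
\[
e_{v,b}=\ind{\sigma(v)=b},\qquad y_v=\sum_{b\in[N]}e_{v,b}=\ind{v\text{ is active}} .
\]
A function of $\sigma$ has \emph{pointer degree} at most $d$ if it is a polynomial of degree at most $d$ in the $e_{v,b}$. Since $\ind{\sigma(v)=0}=1-y_v$, this holds for every function that depends on at most $d$ nodes.

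\paragraph{Formulas.}
Both of our formulas say that some closed map has no active node in row~$\ell$.

\begin{defi}[$\Peb_{\ell,N}$]
There is a variable $x_v$ for each node $v$ in row $\ell$. For each other node $v$ there are variables $x_{v,1},\dots,x_{v,N}$, and we write $x_v$ for $x_{v,1}$. The clauses are $\neg x_r$; the clauses
\[
x_{v[b]}\wedge x_{v,b+1}\to x_{v,b}\quad(1\le b<N),\qquad x_{v[N]}\to x_{v,N}
\]
for $v$ outside row $\ell$; and the \emph{final} clauses $x_v$ for $v$ in row $\ell$.
\end{defi}

This is a pebbling formula \cite{BW01} on a graph of in-degree at most two. It has $n=(\ell-1)N^2+2N\le \ell N^2$ variables and $n+1$ Horn clauses. Unit propagation refutes it by setting all variables to true, from row $\ell$ back to the root.

\begin{defi}[$\SoD_{\ell,N}$]
Let $N=2^\beta-1$. Each node $v$ has $\beta$ variables that spell $\sigma(v)$ in binary. One clause excludes $\sigma(r)=0$. For each $v$ outside row $\ell$ and $b\in[N]$, one clause excludes $\sigma(v)=b\wedge\sigma(v[b])=0$. For each $v$ in row $\ell$ and $b\in[N]$, one \emph{final} clause excludes $\sigma(v)=b$.
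\end{defi}

This is the Sink-of-DAG principle, whose search problem is complete for black-box $\mathsf{PLS}$ (see \cite{GHJ24}). The \emph{node degree} of a refutation of $\SoD_{\ell,N}$ is defined like its degree, except that a monomial is charged only for the number of distinct nodes that it mentions. Node degree is at most degree.

\section{Pseudo-expectations via random play}
\label{sec:pseudo}

All our lower bounds follow from one functional. It is non-negative on squares, and it sees an active node in the last row only with exponentially small probability.

\begin{thm}
\label{thm:pseudo}
Let $d\ge1$, $N\ge26d^2$ and $\ell\ge d+1$, and put
\[
p=\frac{13d^2}{N},\qquad m=\Bigl\lfloor\frac{\ell}{d+1}\Bigr\rfloor .
\]
There are a linear functional $\psE$ on the real functions of closed pointer maps, and a probability distribution $\cD$ on closed pointer maps, such that:
\begin{enumerate}
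\item $\psE[1]=1$;
\item $\psE[f^2]\ge0$ for every $f$ of pointer degree at most $d/2$;
\item $\psE[e_{v,b}f]=p^m\,\E_{\cD}[e_{v,b}f]$ for every $v$ in row $\ell$, every $b\in[N]$ and every $f$ of pointer degree at most $d-1$.
\end{enumerate}
\end{thm}

We keep these parameters throughout the section; note that $p\le1/2$. Partition the rows $1,\dots,\ell$ into $m$ consecutive intervals, called \emph{blocks}, each with at least $d+1$ rows. For a signed measure $\alpha$ on a finite set we write $\alpha[h]=\sum_\omega\alpha(\omega)h(\omega)$.

\subsection{A block in place of a universal variable}

Consider one block, and number its rows $1,\dots,L$, where $L\ge d+1$. A \emph{move} is a tuple $\omega=(k,\gamma_1,\dots,\gamma_L)$ of a number $k\in[N]$ and permutations $\gamma_i$ of $[N]$. It describes $k$ disjoint paths: for $j\le k$, path $j$ visits column $\gamma_i(j)$ in row $i$. The \emph{entry} of the move is $z=\gamma_1(1)$. Let $\rho_k$ be the uniform distribution on the moves with $k$ paths.

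The \emph{inner atoms} $I_{i,a,b}$ and the \emph{exit atoms} $X_a$, for $i<L$ and $a,b\in[N]$, are the functions
\[
I_{i,a,b}=\ind{\exists j\le k:\gamma_i(j)=a,\ \gamma_{i+1}(j)=b},\qquad
X_a=\ind{\exists j\le k:\gamma_L(j)=a}.
\]
A \emph{term} is a product $T=g(z)A_1\cdots A_c$ of a function $g\colon[N]\to\mathbb R$ of the entry with $c\ge0$ atoms, where repetitions are allowed. We call $T$ \emph{detached} if $c\le d$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $g$ is constant and $c\ge1$;
\item[(b)] some $A_j$ is an exit atom.
\end{enumerate}

\begin{lem}
\label{lem:poly}
For every term $T$ with $c\le d$ atoms there is a unique polynomial $P_T$ of degree at most $c$ such that $\rho_k[T]=P_T(k)$ for all $k\in[N]$. If $T$ is detached, then $P_T(0)=0$.
\end{lem}

\begin{proof}
Uniqueness holds because $N>d$. For existence, fix $\gamma_1,\dots,\gamma_L$ and let $k$ vary. If $\gamma_{i+1}\gamma_i^{-1}(a)\ne b$, then $I_{i,a,b}$ is $0$ for all $k$. Otherwise it equals $\ind{\gamma_i^{-1}(a)\le k}$. Likewise $X_a=\ind{\gamma_L^{-1}(a)\le k}$. Hence $A_1\cdots A_c$ is either $0$ for all $k$, or it equals $\ind{J\subseteq[k]}$ for a set $J\subseteq[N]$ with $|J|\le c$. In the second case $J\neq\emptyset$ if $c\ge1$.

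Now replace every $\gamma_i$ by $\gamma_i\circ\tau$, for a permutation $\tau$ of $[N]$. This preserves the uniform distribution of $(\gamma_1,\dots,\gamma_L)$ and all the maps $\gamma_{i+1}\gamma_i^{-1}$, and it replaces $J$ by $\tau^{-1}(J)$. If $\tau(1)=1$, it also preserves $z$. For $\tau$ uniform subject to $\tau(1)=1$, and $j=|J\setminus\{1\}|$, we have
\[
\Pr_\tau\bigl[\tau^{-1}(J)\subseteq[k]\bigr]=\binom{k-1}{j}\Big/\binom{N-1}{j}\qquad\text{for all }k\in[N].
\]
This is a polynomial in $k$ of degree $j\le c$. Multiplying by $g(z)$ and averaging over the $\gamma_i$ gives $P_T$.

In case (a) we need not preserve $z$, so we may take $\tau$ uniform among all permutations. The probability is then $\binom{k}{|J|}/\binom{N}{|J|}$. As $1\le|J|\le c$, this polynomial has degree at most $c$ and vanishes at $k=0$. By uniqueness, $P_T(0)=0$.

In case (b) there are at most $d-1<L-1$ inner atoms. So for some $i\in[L-1]$ no atom $I_{i,a,b}$ occurs in $T$. Write $T=T'T''$, where $T'$ consists of $g(z)$ and the inner atoms with first index less than $i$, and $T''$ consists of the other atoms. For fixed $k$, the term $T'$ depends only on $\gamma_1,\dots,\gamma_i$, and $T''$ only on $\gamma_{i+1},\dots,\gamma_L$. By independence and uniqueness, $P_T=P_{T'}P_{T''}$. The term $T''$ falls under case (a), so $P_T(0)=0$.
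\end{proof}

There is no move with $k=0$, because the entry always lies on a path. We nevertheless extrapolate to $k=0$, using a signed measure with a small negative part. In the next lemma, $\nu$ will stand for the value $1$ of a universal variable and $\mu$ for the value $0$.

\begin{lem}
\label{lem:block}
There are a signed measure $\nu$ and a probability distribution $\mu$ on moves such that:
\begin{enumerate}
\item[(i)] $\nu[1]=1$;
\item[(ii)] $\nu[T]=0$ for every detached term $T$;
\item[(iii)] $(\nu[h])^2\le 2\,\nu[h^2]+p\,\mu[h^2]$ for every real function $h$ of a move.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\lfloor N/d^2\rfloor$. Put $k_0=1$ and $k_j=Kj^2$ for $j\in[d]$. These are $d+1$ distinct elements of $[N]$. By Lagrange interpolation, every polynomial $P$ of degree at most $d$ satisfies
\[
P(0)=\sum_{j=0}^d\lambda_jP(k_j),\qquad\text{where }\ \lambda_j=\prod_{i\neq j}\frac{k_i}{k_i-k_j}.
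\]
Define $\nu=\sum_{j=0}^d\lambda_j\rho_{k_j}$. Taking $P=1$ gives (i), and Lemma~\ref{lem:poly} gives (ii).

For (iii) we bound the negative weights. Clearly $\lambda_0>0$. For $j\in[d]$, with $i$ ranging over $[d]\setminus\{j\}$, we have $\prod_i|i-j|=(j-1)!\,(d-j)!$ and $\prod_i(i+j)=(d+j)!/(2j\cdot j!)$. Therefore
\[
\lambda_j=\frac{1}{1-Kj^2}\prod_{i}\frac{i^2}{i^2-j^2}
=(-1)^j\,\frac{2}{Kj^2-1}\cdot\frac{\binom{2d}{d+j}}{\binom{2d}{d}} .
\]
So the negative weights are those with $j$ odd. Their total magnitude $\eta>0$ satisfies
\[
\eta\le\frac{2}{K-1}\sum_{j\text{ odd}}\frac1{j^2}\le\frac{3}{K-1}.
\]
Since $N/d^2\ge26$, we have $K-1\ge N/d^2-2\ge 12N/(13d^2)$. Hence $4\eta\le p$.

Let $\mu=\eta^{-1}\sum_{j\text{ odd}}|\lambda_j|\rho_{k_j}$. The measure $\nu+2\eta\mu=\sum_j|\lambda_j|\rho_{k_j}$ dominates both $\nu$ and $-\nu$, and its total mass is $1+2\eta\le2$. By the Cauchy-Schwarz inequality,
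\[
(\nu[h])^2\le\bigl((\nu+2\eta\mu)[\,|h|\,]\bigr)^2\le 2\,(\nu+2\eta\mu)[h^2]\le2\,\nu[h^2]+p\,\mu[h^2].\qedhere
\]
\end{proof}

\subsection{From one block to many}

A \emph{play} is a sequence $(\omega_1,\dots,\omega_m)$ with one move for each block. Let $z_t$ be the entry of $\omega_t$, and put $z_{m+1}=1$. A play defines a pointer map as follows. The root points to $z_1$. Inside block $t$, each node on a path points to the next node of that path, and the last node of \emph{every} path points to $z_{t+1}$. All other nodes are inactive. Each entry lies on a path, so this map is closed.

We regard functions of closed maps as functions of plays. Then
\begin{equation}
\label{eq:atoms}
e_{v,b}=
\begin{cases}
\ind{z_1=b}&\text{if }v=r,\\
I_{i,a,b}(\omega_t)&\text{if $v$ is in column $a$ of a non-last row $i$ of block $t$},\\
X_a(\omega_t)\,\ind{z_{t+1}=b}&\text{if $v$ is in column $a$ of the last row of block $t$}.
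\end{cases}
\end{equation}
Consequently, every monomial $F$ in the $e_{v,b}$ factors as
\begin{equation}
\label{eq:factor}
F=T_1(\omega_1)\cdots T_m(\omega_m).
\end{equation}
Here $T_t$ is a term with one atom for each factor $e_{v,b}$ of $F$ that has $v$ in block $t$. Its function of the entry is constant unless $F$ mentions a node in the row directly before block $t$.

Let $\nu_t$ and $\mu_t$ be the measures that Lemma~\ref{lem:block} gives for block $t$. For a function $f$ of plays, define
\[
\cE_mf=f,\qquad\cE_{t-1}f=\nu_t[\cE_tf].
\]
Thus $\cE_tf$ is a function of $\omega_1,\dots,\omega_t$, obtained by integrating the later moves against the signed measures. The next lemma says that once block $t$ is integrated against $\nu_t$, the later blocks contribute no variance.

\begin{lem}
\label{lem:moments}
If $f$ has pointer degree at most $d/2$, then for all $t\in[m]$ and all $\omega_1,\dots,\omega_{t-1}$,
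\[
\cE_{t-1}(f^2)=\nu_t\bigl[(\cE_tf)^2\bigr].
\]
\end{lem}

\begin{proof}
Fix $t$ and $\omega_1,\dots,\omega_{t-1}$. Call a monomial \emph{early} if all nodes that it mentions lie before the last row of block $t$. An early monomial $F$ depends only on $\omega_1,\dots,\omega_t$, so $\cE_tF=F$ by Lemma~\ref{lem:block}(i).

For an arbitrary monomial $F$ of degree at most $d$, equation \eqref{eq:factor} gives
\[
\cE_tF=\kappa\cdot T_t(\omega_t),\qquad\text{where }\ \kappa=\prod_{s<t}T_s(\omega_s)\prod_{s>t}\nu_s[T_s].
\]
We claim that if $F$ is not early, then $T_t$ contains an exit atom or $\kappa=0$. If $F$ mentions a node in the last row of block $t$, the first alternative holds. Otherwise, let $s>t$ be least such that $F$ mentions a node of block $s$. Then $F$ mentions no node in the last row of block $s-1$. So $T_s$ is detached by case (a), and $\nu_s[T_s]=0$. This proves the claim.

By bilinearity it suffices to show that
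\[
\nu_t\bigl[\cE_t(FG)\bigr]=\nu_t\bigl[\cE_tF\cdot\cE_tG\bigr]
\]
for all monomials $F,G$ of degree at most $d/2$. If both are early, both sides equal $\nu_t[FG]$. Otherwise $FG$ is not early either. By the claim, each of the two integrands is then zero or a term with at most $d$ atoms, one of which is an exit atom. Such a term is detached by case (b), so both sides are $0$.
\end{proof}

\subsection{Positivity via averaging}

We now let the universal variables move at random. For $0\le t\le m$ put
\[
\Lambda_t=\mu_1\otimes\cdots\otimes\mu_t\otimes\nu_{t+1}\otimes\cdots\otimes\nu_m .
\]
Choose $u_1,\dots,u_m\in\{0,1\}$ independently with $\Pr[u_i=0]=p$, and let $t(\boldsymbol u)$ be the number of leading zeros of $\boldsymbol u$. Define
\begin{equation}
\label{eq:pse}
\psE[f]=\E_{\boldsymbol u}\bigl[\Lambda_{t(\boldsymbol u)}[f]\bigr]=\sum_{t=0}^{m-1}(1-p)p^t\,\Lambda_t[f]+p^m\Lambda_m[f].
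\end{equation}
Let $\cD$ be the distribution of the pointer map under the probability measure $\Lambda_m$.

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Item 1 holds because $\Lambda_t[1]=1$ for every $t$.

For item 3, we may assume that $f$ is a monomial of degree at most $d-1$. In the factorisation \eqref{eq:factor} of $e_{v,b}f$, the term $T_m$ has at most $d$ atoms and includes an exit atom. Hence $\nu_m[T_m]=0$, and so $\Lambda_t[e_{v,b}f]=0$ for all $t<m$. Only the last summand of \eqref{eq:pse} remains.

For item 2, define functions $H_t$ of $\omega_1,\dots,\omega_t$ by
\[
H_m=f^2,\qquad H_{t-1}=(1-p)\,\cE_{t-1}(f^2)+p\,\mu_t[H_t].
\]
Unfolding this recursion gives $H_0=\psE[f^2]$. We show by downward induction on $t$ that, pointwise,
\begin{equation}
\label{eq:invariant}
H_t\ge\frac{1-p}{2}\,(\cE_tf)^2 .
\end{equation}
This is clear for $t=m$. Suppose that it holds for some $t\ge1$. Fix $\omega_1,\dots,\omega_{t-1}$, and regard $h=\cE_tf$ as a function of $\omega_t$. Lemma~\ref{lem:moments} gives $\cE_{t-1}(f^2)=\nu_t[h^2]$. Since $\mu_t$ is non-negative, the induction hypothesis and Lemma~\ref{lem:block}(iii) give
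\[
H_{t-1}\ge\frac{1-p}{2}\Bigl(2\,\nu_t[h^2]+p\,\mu_t[h^2]\Bigr)
\ge\frac{1-p}{2}\,(\nu_t[h])^2=\frac{1-p}{2}\,(\cE_{t-1}f)^2 .
\]
This proves \eqref{eq:invariant}, and the case $t=0$ yields $\psE[f^2]\ge0$.
\end{proof}

\section{Lower bounds via the pseudo-expectation}
\label{sec:lower}

\begin{thm}
\label{thm:main}
Let $d\ge1$, $N\ge26d^2$ and $\ell\ge d+1$. Every \sos\ refutation of $\Peb_{\ell,N}$ of degree at most $d$ has weight at least
\[
\Bigl(\frac{N}{13d^2}\Bigr)^{\lfloor\ell/(d+1)\rfloor}.
\]
The same bound holds for every \sos\ refutation of $\SoD_{\ell,N}$ of node degree at most $d$.
\end{thm}

\begin{proof}
We first turn each closed map $\sigma$ into an assignment that satisfies all non-final clauses. For $\SoD_{\ell,N}$ we write $\sigma$ in binary. For $\Peb_{\ell,N}$ we set $\overline x_{v,b}=\ind{\sigma(v)\ge b}$ outside row $\ell$, and $\overline x_v=y_v$ in row $\ell$. Then $\overline x_v=y_v$ for all nodes, so $\neg x_r$ holds. Suppose that $x_{v,b}$ is false, and that $b=N$ or $x_{v,b+1}$ is true. Then $\sigma(v)=b$, so $v[b]$ is active and $x_{v[b]}$ is false. Hence all the implications hold too.

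In both cases each variable is a function of a single node. So each $s\in S$ in a refutation \eqref{eq:sos} has pointer degree at most $d/2$. For a final clause $C$ belonging to the node $v$, the monomial $\M(C)$ equals $y_v$ or some $e_{v,b}$. Thus $q_C\M(C)$ is a sum of functions $e_{v,b}f$ in which $f$ has pointer degree at most $d-1$.

Evaluate \eqref{eq:sos} on closed maps and apply $\psE$. The non-final clauses contribute nothing, so Theorem~\ref{thm:pseudo} gives
\[
p^m\,\E_{\cD}\Bigl[\sum_{C\text{ final}}q_C\M(C)\Bigr]=-1-\sum_{s\in S}\psE[s^2]\le-1 .
\]
On every Boolean assignment $|q_C\M(C)|\le\|q_C\|_1$. Hence the weight is at least $p^{-m}$.
\end{proof}

\begin{rem}[The underlying QBF refutation]
\label{rem:qbf}
Suppose that $p=1/2$, and apply $\Lambda_{t(\boldsymbol u)}$ to \eqref{eq:sos} without averaging over $\boldsymbol u$. We obtain $c\prod_i\overline u_i+R(\boldsymbol u)+1\equiv0$, where $|c|$ is at most the weight and $R$ has non-negative mean. Every function on $\{0,1\}^m$ is its mean plus a sum $\sum_iq_i(u_1,\dots,u_{i-1})(1-2u_i)$. So this identity is a \qsos\ refutation of $\forall u_1\cdots\forall u_m.\bigvee_iu_i$ over the reals. The last step of the proof above is the argument of \cite[Proposition~3.5]{BBK25} for this refutation.
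\end{rem}

The first item of the next corollary answers the question of \cite{GHJ24}.

\begin{cor}
\label{cor:horn}
Let $n$ denote the number of variables of the formula in question.
\begin{enumerate}
\item For large $N$, every \sos\ refutation of $\Peb_{N,N}$ of degree at most $n^{1/7}$ has a coefficient of magnitude at least $2^{n^{1/6}}$.
\item For $\ell\ge d+1$, every \sos\ refutation of $\Peb_{\ell,26d^2}$ of degree at most $d$ has weight $2^{\Omega(n/d^5)}$. For fixed $d$ and large $n$, it has a coefficient of magnitude $2^{\Omega(n)}$.
\end{enumerate}
\end{cor}

\begin{proof}
In degree $d$ the polynomials $q_C$ have at most $(n+1)(2n+1)^d$ monomials in total.

For item 1 we have $n=\Theta(N^3)$, and $d=\lfloor n^{1/7}\rfloor$ satisfies $26d^2\le N$ for large $N$. By Theorem~\ref{thm:main} the weight is at least $2^{\lfloor N/(d+1)\rfloor}=2^{\Omega(n^{4/21})}$. There are $2^{O(n^{1/7}\log n)}$ monomials, and $4/21>1/6$.

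For item 2 the weight is at least $2^{\lfloor\ell/(d+1)\rfloor}$, and $\ell\ge n/(26d^2)^2$. For fixed $d$ there are only polynomially many monomials.
\end{proof}

Theorem~\ref{thm:main} also shows that the $\mathsf{PLS}$-complete principle $\SoD_{N,N}$ has no \sos\ refutation of polylogarithmic degree and quasipolynomial weight.

We next read the functional as an integrality gap. The \emph{degree-$d$ \sos\ value} of a CNF $\phi$ is the maximum of $1-|\phi|^{-1}\sum_C\psE[\M(C)]$. The maximum is over all linear functionals $\psE$ on polynomials of degree at most $d$ that respect $\equiv$, map $1$ to $1$, and are non-negative on squares.

\begin{cor}
\label{cor:gap}
For all $d\ge3$ and $0<\varepsilon\le1/2$ there is an unsatisfiable Horn 3-CNF with $O(d^5\log(1/\varepsilon))$ clauses whose degree-$d$ \sos\ value is at least $1-\varepsilon$. In particular, every assignment falsifies an $\Omega\bigl(1/(d^5\log(1/\varepsilon))\bigr)$ fraction of its clauses.
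\end{cor}

\begin{proof}
Take $\phi=\Peb_{\ell,N}$ with $N=26d^2$, $m=\lceil\log_2(1/\varepsilon)\rceil$ and $\ell=m(d+1)$. It has between $N$ and $\ell N^2+1$ clauses. Use the functional of Theorem~\ref{thm:pseudo} with the assignments from the proof of Theorem~\ref{thm:main}. It gives $\sum_C\psE[\M(C)]\le N2^{-m}\le\varepsilon|\phi|$.
\end{proof}

For fixed $d$, this gap matches the loss $O(1/\log(1/\varepsilon))$ of Zwick's algorithm for almost satisfiable Horn 3-CNFs \cite{Zwi98,GZ12}.

\section{Simulations}
\label{sec:sim}

We first check how far the lower bounds are optimal. Write $f\preceq g$ for an identity $g-f\equiv\sum_Cq_C\M(C)+J$, where $J$ is a non-negative combination of monomials. Such identities can be added and multiplied by positive numbers, and $1\preceq0$ is an \SA\ refutation.

For pebbling formulas the standard simulation suffices. The clause with conclusion $x$ and premises $w$ gives $\overline x\preceq\sum_w\overline w$, in degree at most $3$ and with weight $1$. Multiply this by the number of paths from $x$ to $x_r$ in the pebbling graph, and sum over all $x$. The result is $\overline x_r\preceq0$, and the clause $\neg x_r$ gives $1\preceq\overline x_r$. We obtain an \sos\ refutation of degree at most $6$ and weight $2^{O(n)}$. So for each fixed $d\ge6$, the bound $2^{\Omega(n)}$ in Corollary~\ref{cor:horn} is optimal.

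For Sink-of-DAG we can also match the dependence on the degree.

\begin{prop}
\label{prop:upper}
For every even $d\ge4$, the formula $\SoD_{\ell,N}$ has an \sos\ refutation of node degree at most $d$ and weight $N^{O(d+\ell/d)}$.
\end{prop}

\begin{proof}
Put $h=d/2-1$. We identify $e_{v,b}$ with the corresponding monomial in the bits of $v$, and let $Y_i$ be the sum of $y_v$ over row $i$. Let $v$ be in row $i$, and let $1\le j\le\min(h,\ell-i)$.

Consider the decision tree that reads $\sigma(v)$ and follows the pointers until it has read an inactive node or a node in row $i+j$. It has at most $(N+1)^{j+1}$ leaves, and each leaf is a monomial on at most $j+1$ nodes. The leaves in which $v$ is active sum to $y_v$. Those among them that end in an inactive node are multiples of clause monomials; call their sum $B$. The others sum to $\sum_wR_wy_w$, where $w$ ranges over row $i+j$ and $R_w$ is the sum of the monomials describing a path from $v$ to $w$. Therefore
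\[
Y_{i+j}-y_v\equiv\sum_w(1-R_w)\,y_w-B .
\]
Now $1-R_w$ is equivalent to the sum of the other leaves of the tree cut off after $j$ queries. Hence $y_v\preceq Y_{i+j}$, with weight at most $(N+1)^{h+1}$ and with at most $h+1$ nodes in each monomial. Summing over row $i$ gives $Y_i\preceq NY_{i+j}$.

The root clause gives $1\preceq Y_0$, and the final clauses give $Y_\ell\preceq0$. With $T=\lceil\ell/h\rceil$ steps we get $1\preceq N^TY_\ell\preceq0$, with weight $N^{O(T+h)}$. Replacing the monomials of $J$ by their squares gives node degree at most $2(h+1)=d$.
\end{proof}

Together with Theorem~\ref{thm:main}, this determines the trade-off.

\begin{cor}
\label{cor:tight}
Fix $\varepsilon>0$. If $d\ge4$ is even, $N^{1-\varepsilon}\ge26d^2$ and $\ell\ge d^2$, then the least weight of an \sos\ refutation of $\SoD_{\ell,N}$ of node degree at most $d$ is $N^{\Theta(\ell/d)}$.
\end{cor}

Finally we remove the restriction on the degree. We use XOR substitution and a random restriction \cite{Ben09}, as \cite{GHJ24} do for \SA.

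\begin{thm}
\label{thm:unary}
There are 6-CNF formulas in $n$ variables, with Resolution refutations of size $O(n)$ and width at most $6$, for which every \sos\ refutation has monomial size $2^{\Omega(n^{1/6})}$ or weight $2^{\Omega(n^{1/6})}$. In particular, unary \sos\ does not p-simulate Resolution.
\end{thm}

\begin{proof}
For $d\ge6$ let $\phi=\Peb_{d(d+1),\,26d^2}$. Form $\phi^\oplus$ by replacing each variable $x$ with $x'\oplus x''$. A clause $C$ is replaced by one clause for each assignment to its pairs of new variables that makes $C$ false. The formula $\phi^\oplus$ has $n=\Theta(d^6)$ variables.

Resolution derives the two clauses expressing $x'\oplus x''=1$ for each $x$ in turn, in the order of unit propagation, and then contradicts the clauses replacing $\neg x_r$. Each step is an implication among clauses on at most six variables. So it has a derivation of constant size and width at most $6$.

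Suppose that an \sos\ refutation of $\phi^\oplus$ has monomial size less than $(4/3)^{d/2}$. Independently for each pair, choose one of its two variables at random and give it a random value. A monomial that mentions a given pair is set to zero by this choice with probability at least $1/4$. A monomial that mentions more than $d/2$ pairs thus survives with probability at most $(3/4)^{d/2}$. By the union bound, some restriction sets all such monomials in the $q_C$ and the $s\in S$ to zero.

Apply this restriction. Rename the remaining variable of each pair, exchanging it with its twin if necessary, so that it equals $x$. Of the clauses replacing $C$, exactly one becomes $C$ and the others are satisfied. Simplifying by $x^2\equiv x$, $\overline x^2\equiv\overline x$ and $x\overline x\equiv0$ does not increase the weight. We obtain a refutation of $\phi$ in which all $q_C$ and $s$ have degree at most $d/2$. Its degree is at most $\max(d,d/2+3)=d$. By Theorem~\ref{thm:main} its weight is at least $2^d$, and so is the weight of the original refutation.
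\end{proof}

Polynomial Calculus with twin variables simulates these Resolution refutations in constant degree and with bounded coefficients. Exponential coefficients are therefore also unavoidable in the simulation of Polynomial Calculus by \sos\ from \cite{Ber18}.

\section{Conclusion}
\label{sec:concl}

We have shown that squares do not spare a low-degree proof the exponential coefficients needed to simulate Resolution, even on Horn formulas. Three questions remain.

For pebbling formulas on $n$ variables we get weight $2^{\Omega(n/d^5)}$ in degree $d$. What is the best possible exponent of $d$?

Our pebbling graphs allow a path to move between any two columns of consecutive rows. Does a similar bound hold for pyramid graphs, where the symmetry used in Lemma~\ref{lem:poly} is absent?

Theorem~\ref{thm:unary} relies on restrictions that set monomials to zero. Does Resolution also separate from unary \sos\ over $\pm1$-valued variables \cite{Sok20}, where no such restrictions exist?

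\end{document}
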